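\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\vt{\vartheta}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Leb}{Leb}

\title{The instability index of elliptic Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the large deviation rate for the event that a real or complex
elliptic Ginibre matrix has an atypical proportion of its eigenvalues to the
right of a given vertical line. We also find the limiting spectrum on this
event. Both are expressed by elliptic integrals, for every position of the
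line and every proportion strictly between $0$ and $1$. The proof maps the
complement of the unknown support conformally onto a plane with two slits.
When the line is the imaginary axis, this leads to a short parametric formula
in theta functions.
\end{abstract}

\maketitle

\section{Introduction}

In 2009, Majumdar, Nadal, Scardicchio and Vivo \cite{MNSV} computed the large
deviations of the \emph{index} of a Gaussian Hermitian matrix, that is, of its
number of positive eigenvalues. For a non-Hermitian $N\times N$ matrix $X$
with eigenvalues $z_1,\dots,z_N$, the corresponding quantity is the
\emph{instability index}
\[
K_N(a)=\#\{j:\re z_j>a\}.
\]
It counts the unstable directions of the linear system $\dot v=(X-a)v$, and
Ben Arous, Fyodorov and Khoruzhenko \cite{BFK} use it to classify the
equilibria of large random dynamical systems. The standard model for $X$ is
the \emph{elliptic Ginibre ensemble} with parameter $\tau\in[0,1)$. Its density
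on real ($\beta=1$) or complex ($\beta=2$) matrices is proportional to
\[
\exp\left(-\frac{\beta N}{2(1-\tau^2)}
\left(\tr XX^*-\tau\re\tr X^2\right)\right).
\]
Throughout the paper we write
\[
s=1-\tau,\qquad \kappa=\frac{1+\tau}2,\qquad \gamma=\frac\kappa s,\qquad
b=\frac a\kappa,\qquad \sigma(u)=\frac1{2\pi}\sqrt{(4-u^2)_+}.
\]
The eigenvalues fill an ellipse, and $K_N(a)/N$ converges to
$p_0=\int_b^\infty\sigma(u)\,du$. The problem is to find the probability that
$K_N(a)\le pN$ for a given $p<p_0$, and to describe the spectrum when this
happens.

For $\tau=0$, with the half-plane replaced by the exterior of a centred disc,
the problem is rotationally invariant and was solved by Allez, Touboul and
Wainrib \cite{ATW}. Armstrong, Serfaty and Zeitouni \cite{ASZ} turned the
problem for general regions into a free boundary problem. For half-planes,
explicit solutions have appeared only very recently, and they concern the
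extreme case $p=0$, in which the line is a hard wall: see Byun \cite{Byun} for
$\tau=0$, and the preprints \cite{Ell,Str} for the elliptic ensembles. The
preprint \cite{Ell} also studies the index constraint. For the intermediate
value $p=1/4$ it shows numerical configurations, and notes that no explicit
formula is available. The theorems below give such formulas for all
$0<p<p_0$.

Given real numbers $e_1<e_2<e_3<e_4$, let $S_1=[e_1,e_2]$, $S_2=[e_3,e_4]$,
$S=S_1\cup S_2$ and $R(u)=\prod_j(u-e_j)$. We take $\sqrt{R(u)}$ to be
holomorphic in $\CC\setminus S$ and asymptotic to $u^2$, and define
\begin{equation}\label{eq:g}
g(u)=-\frac\gamma\pi\sqrt{R(u)}\int_{e_1}^{e_2}
\frac{(v-b)_+\,dv}{(u-v)\sqrt{|R(v)|}}.
\end{equation}
We call the quadruple $(e_1,\dots,e_4)$ \emph{admissible} if, for some $m$,
\begin{equation}\label{eq:adm}
g(u)=-\frac u2+\frac1u+\frac m{u^2}+O(u^{-3})\qquad\text{as }u\to\infty.
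\end{equation}
This amounts to three equations. We then denote by $\Pi(u)$ the polynomial
part at infinity of
\[
\sqrt{R(u)}\left(\frac b2-\frac2u+\frac{b-3m}{u^2}\right).
\]

\begin{Theorem}\label{thm:rate}
Let $0<p<p_0$. There is a unique admissible quadruple such that
\begin{equation}\label{eq:p}
p=-\frac1{2\pi}\int_{e_3}^{e_4}\frac{\Pi(u)\,du}{\sqrt{|R(u)|}}.
\end{equation}
For $\beta=1$ and $\beta=2$ we have
\[
\lim_{N\to\infty}\frac1{N^2}\log\PP\big(K_N(a)\le pN\big)
=-\frac\beta2\,\Phi(a,p),
\]
where
\[
\Phi(a,p)=\frac{bm}4
+\frac{1-p}2\int_{e_2}^{e_3}\frac{\Pi(u)\,du}{\sqrt{|R(u)|}}
-\frac12\lim_{L\to\infty}\left(\int_{e_4}^{L}\frac{\Pi(u)\,du}{\sqrt{|R(u)|}}
-\frac{bL}2+2\log L\right).
\]
\end{Theorem}

Since $X$ and $-X$ have the same law, the other tail is also covered: for
$p_0<p<1$, the event $K_N(a)\ge pN$ has rate $\frac\beta2\Phi(-a,1-p)$.

\begin{Theorem}\label{thm:shape}
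For the quadruple of Theorem~\ref{thm:rate}, let
$\rho(u)=-\frac1\pi\im g(u+i0)$. Conditionally on $K_N(a)\le pN$, the empirical
measure $\frac1N\sum_j\delta_{z_j}$ converges weakly, in probability, to the
sum $\mu$ of the following two measures. The first has constant density
$1/(\pi(1-\tau^2))$ on the set
\[
\big\{\kappa u+iy:\ u\in(S_1\cap(-\infty,b))\cup S_2,\ |y|\le\pi s\rho(u)\big\}.
\]
The second is carried by the line $\re z=a$, and its linear density at $a+iy$ is
\[
\frac1{2\pi s}\Leb\big\{u\in S_1:\ u\ge b,\ \pi s\rho(u)\ge|y|\big\}.
\]
\end{Theorem}

We shall see that $e_1\le-2$ and $e_2>b$. Thus, when the line crosses the
ellipse, the conditioned spectrum has three parts: a region resting against the
line, a segment of the line, and a detached region lying beyond the empty strip
$a<\re z<\kappa e_3$.

The proof begins with an equilibrium problem on the real line, whose solution
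has density $\rho$ (Section~\ref{sec:line}). We then lift this solution to the
plane by a conformal map, and check that the lift solves the constrained
problem (Section~\ref{sec:plane}). The map is of the kind used by Biane
\cite{Biane} for free convolution with a semicircle. The lifted measure has the
vertically constant form that Hall and Ho \cite{HH} found for certain Brown
measures. We claim no novelty for the variational formulation, or for anything
concerning hard walls. The new results are the formulas for $0<p<p_0$.

In Section~\ref{sec:rate} we evaluate the energy of $\mu$. For $a=0$, where
$p_0=1/2$, we also rewrite the answer in terms of the Jacobi theta function
\[
\vt(\zeta)=2\sum_{n\ge0}(-1)^ne^{-2h(n+1/2)^2}\sin\big((2n+1)\zeta\big)
\]
and its logarithmic derivative $Z=\vt'/\vt$.

\begin{Theorem}\label{thm:theta}
For $0<\alpha<h$ and $0<\psi<\pi/2$, write $\omega=\pi/2+i\alpha$ and
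\[
\Lambda(\zeta)=\frac i\pi\left(\int_{-\psi}^{\psi}Z(\zeta+t)\,dt
-\psi Z(\zeta+\psi)-\psi Z(\zeta-\psi)\right).
\]
For $0<p<1/2$, there is a unique triple $(h,\alpha,\psi)$ with
$\Lambda''(\omega)<0$ such that
\[
\Lambda(\omega)=-\frac1{2\gamma},\qquad \Lambda'(\omega)=0,\qquad
p=-\im Z(\psi+\omega)
+\frac{2\psi\,\big(\im Z'(\psi+\omega)\big)^2}{\pi\Lambda''(\omega)}.
\]
For this triple,
\[
\Phi(0,p)=\log\left|\frac{\vt(2i\alpha)}{\vt'(0)}\right|
+\frac12\log\frac{\gamma|\Lambda''(\omega)|}2-4\alpha p+2hp^2.
\]
\end{Theorem}

Section~\ref{sec:final} describes the behaviour of $\Phi$ near the typical
index, and ends with some questions.

\section{An equilibrium problem on the real line}
\label{sec:line}

For a measure $\nu$ we write
\[
U^\nu(z)=-\int\log|z-w|\,d\nu(w),\qquad
G_\nu(z)=\int\frac{d\nu(w)}{z-w},\qquad E(\nu)=\int U^\nu d\nu.
\]
We use the following standard facts \cite[Chapter~I]{ST}. Let $V$ be a finite,
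lower semicontinuous function of quadratic growth on $\RR$ or on $\CC$. Then
$E(\nu)+\int V\,d\nu$ has a unique minimiser among probability measures, the
\emph{equilibrium measure} of $V$. It has compact support and finite energy.
Among such measures it is characterised by the existence of a constant $\ell$
such that
\begin{equation}\label{eq:frost}
2U^\nu+V\ge\ell\ \text{ outside a set of capacity zero},\qquad
2U^\nu+V\le\ell\ \text{ on the support of }\nu.
\end{equation}
Moreover, a non-zero signed measure of mass zero, whose total variation has
compact support and finite energy, has positive energy. For $V(u)=u^2/2$ on
$\RR$, the equilibrium density is $\sigma$ and the minimum is $3/4$.

We first record the boundary behaviour of $g$, for an arbitrary quadruple.
On the five real intervals determined by the $e_j$, from left to right, the
values of $\sqrt{R(u+i0)}/\sqrt{|R(u)|}$ are $1,-i,-1,i,1$. The function
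\[
f(v)=\frac{(v-b)_+}{\sqrt{(e_3-v)(e_4-v)}}
\]
is Lipschitz and non-decreasing on $S_1$, and
\[
g(u)=-\gamma\sqrt{(u-e_3)(u-e_4)}\cdot
\frac{\sqrt{(u-e_1)(u-e_2)}}\pi\int_{e_1}^{e_2}
\frac{f(v)\,dv}{(u-v)\sqrt{(v-e_1)(e_2-v)}},
\]
where both square roots in $u$ are asymptotic to $u$. After the Joukowski
change of variable, the second factor is the Schwarz integral of $f$. Hence $g$
extends continuously to the closed upper half-plane, and we use these values on
$\RR$. They are real outside $S$, and
\begin{equation}\label{eq:reg}
\re g(u)=\gamma(u-b)_+\ \text{ on }S_1,\qquad \re g(u)=0\ \text{ on }S_2.
\end{equation}

\begin{Proposition}\label{prop:line}
For an admissible quadruple, $\rho=-\frac1\pi\im g$ is the density of a
probability measure $\nu$ with support $S$, and $G_\nu(u)=g(u)+u/2$. Define
functions on $\RR$ by
\[
\varphi_2(u)=2U^\nu(u)+\frac{u^2}2,\qquad
\varphi_1(u)=\varphi_2(u)+\gamma(u-b)_+^2.
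\]
Then $\varphi_j$ equals a constant $\ell_j$ on $S_j$, and $\varphi_j\ge\ell_j$
on $\RR$. Moreover $\lambda:=\ell_1-\ell_2$ is positive, $e_1\le-2$ and
$e_2>b$.
\end{Proposition}

\begin{proof}
We have $e_2>b$, since otherwise $g=0$. By \eqref{eq:g}, $g$ is positive on
$(-\infty,e_1)$ and $(e_2,e_3)$ and negative on $(e_4,\infty)$, and $\rho>0$
inside $S_2$. The arcsine density has zero Hilbert transform on its support, so
inside $S_1$ we have
\[
\rho(u)=\frac{\gamma\sqrt{|R(u)|}}{\pi^2}\int_{e_1}^{e_2}
\frac{f(v)-f(u)}{v-u}\,\frac{dv}{\sqrt{(v-e_1)(e_2-v)}}>0.
\]
By \eqref{eq:adm} and Cauchy's formula, $g(u)+u/2=G_\nu(u)$ and $\nu$ has
mass $1$.

It follows that $\varphi_2$ is $C^1$, with $\varphi_2'=-2\re g$. By
\eqref{eq:reg}, $\varphi_j$ is constant on $S_j$. The signs above show that
$\varphi_2$ is non-increasing to the left of $S_2$ and increasing to its right,
so $\varphi_2\ge\ell_2$. The function $\varphi_1$ is convex on each component
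of $\RR\setminus S$, and $\varphi_1'=0$ on $S_1$. Hence $\varphi_1'\le0$ to the
left of $e_1$, and $\varphi_1'\ge0$ on $[e_2,e_3]$. To the right of $e_3$ we
have $\varphi_1'\ge\varphi_2'\ge0$. Thus $\varphi_1\ge\ell_1$. Also
\[
\lambda=\gamma(e_2-b)^2+2\int_{e_2}^{e_3}g(u)\,du>0.
\]
Finally, Cauchy's formula shows that $G_\nu^2$ is the Cauchy transform of
$2\re G_\nu\,d\nu$. This gives
\[
g(u)^2=\frac{u^2}4-1+2\gamma\int_{S_1}\frac{(v-b)_+\,d\nu(v)}{u-v}.
\]
Therefore $u^2>4$ for every $u<e_1$, that is, $e_1\le-2$.
\end{proof}

In particular, by \eqref{eq:frost}, $\nu$ is the equilibrium measure of
\[
V_\lambda(u)=\frac{u^2}2+\min\big(\gamma(u-b)_+^2,\lambda\big).
\]
We now use this family of potentials to produce admissible quadruples.

\begin{Proposition}\label{prop:exist}
For every $p\in(0,p_0)$ there is an admissible quadruple with $\nu(S_2)=p$.
\end{Proposition}

\begin{proof}
For $\lambda\ge0$, let $\nu_\lambda$ be the equilibrium measure of $V_\lambda$.
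Set $u_*=b+\sqrt{\lambda/\gamma}$ and $p(\lambda)=\nu_\lambda((u_*,\infty))$.
We have $|V_\lambda-V_{\lambda'}|\le|\lambda-\lambda'|$, and the functional
$E(\nu)+\int V_\lambda\,d\nu$ has compact sublevel sets and a unique minimiser.
Hence $\nu_\lambda$ depends weakly continuously on $\lambda$. It has no atoms,
so $p(\lambda)$ is continuous, with $p(0)=p_0$. The minimum of the functional
is at least $3/4+\lambda p(\lambda)$. It is also bounded in $\lambda$, as one
sees by testing a fixed measure supported to the left of $b$. So
$p(\lambda)\to0$ as $\lambda\to\infty$. We fix $\lambda>0$ with $p(\lambda)=p$,
and write $\nu=\nu_\lambda$ and $U=U^\nu$.

We claim that $u_*$ is not in the support of $\nu$. Suppose that it is. Since
$V_\lambda'$ jumps downwards at $u_*$, the conditions \eqref{eq:frost} give
$c>0$ such that
\[
D(t):=U(u_*+t)+U(u_*-t)-2U(u_*)\ge ct
\]
for almost all small $t>0$. We also have $D(t)\ge-2\log(t+C)-C$ for all $t>0$
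and some constant $C$. Poisson's formula reads
\[
\frac{U(u_*+i\eta)-U(u_*)}\eta
=\frac1\pi\int_0^\infty\frac{D(t)\,dt}{t^2+\eta^2}.
\]
The left side is negative, while the right side tends to $+\infty$ as
$\eta\downarrow0$. This proves the claim.

The support has no gap with both ends on the same side of $u_*$. Indeed,
$2U+V_\lambda$ would be strictly convex on such a gap, continuous up to its
ends, and at most $\ell$ at these ends, contradicting \eqref{eq:frost}. As
$0<p<1$, the support is therefore a union $S_1\cup S_2$ of two intervals, with
$e_2<u_*<e_3$.

Define $g$ by \eqref{eq:g} for this quadruple, and consider
\[
\tilde G(u)=\frac u2+g(u)+\frac{P(u)}{\sqrt{R(u)}},
\]
where $P$ is a real polynomial of degree at most $3$. Choose its three highest
coefficients so that $\tilde G(u)=1/u+O(u^{-2})$. Then $\tilde G$ is the Cauchy
transform of a signed measure $\tilde\nu$ of mass $1$ on $S$, whose density has
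at worst inverse square root singularities. Choose the constant coefficient of
$P$ so that $\tilde\nu(S_2)=p$. By \eqref{eq:reg}, $2\re\tilde G=V_\lambda'$
inside $S$. Hence the potential of $\nu-\tilde\nu$ is constant on each $S_j$,
outside a set of capacity zero. Since $\nu-\tilde\nu$ has mass zero on each
$S_j$, its energy vanishes, and so $\nu=\tilde\nu$.

Suppose that $P(e_j)\ne0$ for some $j$. Then $G_\nu(u)$ is unbounded as $u$
approaches $e_j$ in $\RR\setminus S$. Since $\nu$ is positive, the limit is
$+\infty$ at a right endpoint and $-\infty$ at a left endpoint. The derivative
of $2U+V_\lambda$ is $V_\lambda'-2G_\nu$, so $2U+V_\lambda<\ell$ just outside
$S$, contradicting \eqref{eq:frost}. Thus $P$ has four zeros, $P=0$, and the
quadruple is admissible.
\end{proof}

\section{From the line to the plane}
\label{sec:plane}

For a probability measure $\mu$ on $\CC$, let
\[
I(\mu)=E(\mu)+\int Q\,d\mu-\frac34,\qquad
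Q(x+iy)=\frac{x^2}{1+\tau}+\frac{y^2}{1-\tau}.
\]
We need one result on random matrices. The empirical measure of the eigenvalues
of $X$ satisfies a large deviation principle in the weak topology, at speed
$N^2$, with good rate function $\frac\beta2I$. For $\beta=1$ this is understood
on the space of measures invariant under complex conjugation. See \cite{PH} for
$\beta=2$, \cite{BZ} for $\beta=1$ and $\tau=0$, and \cite{BFK} for $\beta=1$
and $0\le\tau<1$. We must therefore minimise $I$ on the closed set
\[
\mathcal C_p=\{\mu:\ \mu(\re z>a)\le p\}.
\]

\begin{Proposition}\label{prop:lift}
Take any admissible quadruple, let $p=\nu(S_2)$, and let $\mu$ be the measure
described in Theorem~\ref{thm:shape}. Then
\begin{equation}\label{eq:EL}
2U^\mu+Q\ge\ell_1\ \text{ for }\re z\le a,\qquad
2U^\mu+Q\ge\ell_2\ \text{ for }\re z>a,
\end{equation}
with equality on the support of $\mu$. The measure $\mu$ is the unique
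minimiser of $I$ on $\mathcal C_p$, and it determines the quadruple.
\end{Proposition}

\begin{proof}
Write $G=G_\nu$. On the closed upper half-plane define
\[
z(u)=u-sG(u),
\]
so that $\im z(u)\ge\im u$. For real $\xi$ we have
$z(\xi)=x(\xi)+i\pi s\rho(\xi)$, where $x(\xi)=\xi-s\re G(\xi)$. By
\eqref{eq:reg},
\[
x(\xi)=\kappa\min(\xi,b)\ \text{ on }S_1,\qquad
x(\xi)=\kappa\xi\ \text{ on }S_2.
\]
Outside $S$ we have $x'=1-sG'>0$. So $x$ is a continuous non-decreasing map of
$\RR$ onto itself, which takes every value other than $a$ exactly once. The
measure $\mu$ is the image of
\begin{equation}\label{eq:push}
\frac{d\xi\,dt}{2\pi s}\quad\text{on}\quad\{\xi\in S,\ |t|\le\pi s\rho(\xi)\}
\end{equation}
under $(\xi,t)\mapsto x(\xi)+it$. It is thus a probability measure, with
$\mu(\re z>a)=p$. Its planar and linear densities are bounded, so $U^\mu$ is
continuous on $\CC$ and is $C^1$ off the line $\re z=a$.

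\smallskip
\emph{The map $z$ is conformal.}
For $t>0$, the function $\re(z(u+t)-z(u))$ is bounded and harmonic, with
non-negative boundary values. Hence $\re z'\ge0$ in the upper half-plane. The
inequality is strict, because $z'\to1$ at infinity. Integrating along a
segment, we obtain
\[
\re\frac{z(u)-z(v)}{u-v}>0\qquad(\im u>0,\ \im v\ge0,\ u\ne v).
\]
So $z$ is injective on the open upper half-plane. Let $\mathcal D$ be its
image. Taking $v=\xi$ real, we see that $x(\xi)+iy\in\mathcal D$ forces
$y>\pi s\rho(\xi)$. In particular $\mathcal D$ meets neither the curve $z(\RR)$
nor the support of $\mu$.

\smallskip
\emph{The vertical derivative of the potential.}
Set $W(w)=2U^\mu(w)+(\im w)^2/s$. Take $w$ with $y=\im w>0$, $\re w\ne a$ and
$w\notin z(\RR)$. Integrating over $t$ in \eqref{eq:push} gives
\[
\partial_yU^\mu(w)=\frac1{2\pi s}\int_\RR\log|B(\xi)|\,d\xi,\qquad
B(u)=\frac{z(u)-w}{z(u)-\bar w}.
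\]
The function $B$ is holomorphic in the upper half-plane and continuous on its
closure. It has no real zero, and $B(u)=1-2iy/u+O(u^{-2})$. If
$w\notin\mathcal D$, it has no zero at all. Integrating $\log B$ around a large
half-disc then gives $\int\log|B|=-2\pi y$. If $w=z(u_0)\in\mathcal D$, we apply
the same argument to $B(u)(u-\bar u_0)/(u-u_0)$, and obtain
$\int\log|B|=-2\pi(y-\im u_0)$. Therefore
\begin{equation}\label{eq:dy}
\partial_yW(w)=
\begin{cases}
\frac2s\im u_0&\text{if }w=z(u_0)\in\mathcal D,\\
0&\text{if }w\notin\mathcal D.
\end{cases}
\end{equation}
Each vertical line other than $\re w=a$ meets $z(\RR)$ once. On such a line,
$W$ is thus a non-decreasing function of $|y|$, and it is constant on the
segment $[\overline{z(\xi)},z(\xi)]$. By continuity, $W$ is non-decreasing in
$|y|$ on the line $\re w=a$ as well.

\smallskip
\emph{The potential on the curve $z(\RR)$.}
On $\mathcal D$ we have $\partial_yU^\mu=\im G_\mu$, so \eqref{eq:dy} says that
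$\im G_\mu(z(u))=\im G(u)$. Both functions are holomorphic and vanish at
infinity, whence
\begin{equation}\label{eq:sub}
G_\mu(z(u))=G(u).
\end{equation}
Multiplying by $z'=1-sG'$ and integrating from infinity, we find
\[
2U^\mu(z(u))=2U^\nu(u)+s\re\big(G(u)^2\big).
\]
Letting $u$ tend to a real point $\xi$ gives
$W(z(\xi))=2U^\nu(\xi)+(\xi-x(\xi))^2/s$. Now
\[
\frac{x^2}{1+\tau}+\frac{(\xi-x)^2}s
=\frac{\xi^2}2+\gamma\left(\xi-\frac x\kappa\right)^2,
\]
and so
\begin{equation}\label{eq:bdry}
(2U^\mu+Q)(z(\xi))=\varphi_2(\xi)+\gamma\left(\xi-\frac{x(\xi)}\kappa\right)^2.
\end{equation}

\smallskip
\emph{Conclusion.}
By Proposition~\ref{prop:line}, the right side of \eqref{eq:bdry} is always at
least $\ell_2$, with equality for $\xi\in S_2$. When $x(\xi)\le a$ it is at
least $\varphi_1(\xi)\ge\ell_1$, with equality for $\xi\in S_1$. On each
vertical line other than $\re z=a$, the point $z(\xi)$ minimises $2U^\mu+Q$.
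This proves \eqref{eq:EL} off that line, and on it by continuity from the left.
For $\xi\in S$, equality holds at $z(\xi)$. By monotonicity in $|y|$ it holds on
the whole segment $[\overline{z(\xi)},z(\xi)]$, and these segments cover the
support of $\mu$.

By \eqref{eq:frost}, $\mu$ is the equilibrium measure of
$Q+\lambda\one_{\re z>a}$. Since $\lambda>0$, every $\mu'\ne\mu$ in
$\mathcal C_p$ satisfies
\[
I(\mu')+\lambda p\ \ge\ I(\mu')+\lambda\mu'(\re z>a)\ >\ I(\mu)+\lambda p.
\]
Finally, by \eqref{eq:sub}, the inverse of $z(u)$ near infinity is
$z+sG_\mu(z)$. So $\mu$ determines $G$, and hence the support $S$ of $\nu$.
\end{proof}

Propositions~\ref{prop:exist} and~\ref{prop:lift} show that for each
$p\in(0,p_0)$ there is exactly one admissible quadruple with $\nu(S_2)=p$. We
now return to probabilities. Translate $\mu$ to the left by $\varepsilon$,
multiply it by $1-\varepsilon$, and add $\varepsilon$ times the uniform
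probability measure on the unit disc centred at $a-2$. The resulting measure
$\mu_\varepsilon$ is invariant under conjugation, and lies in the open subset
$\{\mu':\mu'(\re z\ge a)<p\}$ of $\mathcal C_p$. Since $I$ is convex,
$\limsup_{\varepsilon\to0}I(\mu_\varepsilon)\le I(\mu)$. The two bounds of the
large deviation principle therefore agree:
\begin{equation}\label{eq:ld}
\lim_{N\to\infty}\frac1{N^2}\log\PP\big(K_N(a)\le pN\big)=-\frac\beta2I(\mu).
\end{equation}
If $\mathcal O$ is an open neighbourhood of $\mu$, the infimum of $I$ on
$\mathcal C_p\setminus\mathcal O$ exceeds $I(\mu)$, because $I$ is good and the
minimiser is unique. So the conditioned empirical measure converges to $\mu$.

\section{The rate function}
\label{sec:rate}

To complete the proofs of Theorems~\ref{thm:rate} and~\ref{thm:shape}, it
remains to show that, for any admissible quadruple, $p=\nu(S_2)$ is given by
\eqref{eq:p} and $I(\mu)$ by the formula for $\Phi$.

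By \eqref{eq:sub}, the measures $\mu$ and $\nu$ have the same mean $m$.
Dilations about the point $a$ preserve $\mathcal C_p$, so $I$ is stationary at
$\mu$ under these dilations. This gives $2\int Q\,d\mu=1+bm$. Integrating the
equalities in \eqref{eq:EL} against $\mu$, we obtain
\begin{equation}\label{eq:energy}
I(\mu)=\frac{(1-p)\ell_1+p\ell_2-1}2+\frac{bm}4.
\end{equation}
The three numbers $p$, $\ell_1$ and $\ell_2$ can all be read from the function
\[
H(u)=(u-b)g(u)+\frac{u^2}2-2\int\log(u-v)\,d\nu(v).
\]
Indeed, by \eqref{eq:adm}, \eqref{eq:reg} and Proposition~\ref{prop:line},
\begin{equation}\label{eq:H}
\re H=\ell_j\ \text{ on }S_j,\qquad
H(u)=\frac{bu}2+1-2\log u+O(1/u)\ \text{ as }u\to\infty.
\end{equation}
Moreover, for the values from the upper half-plane, $\im H(e_3)=-2\pi p$ and
$\im H(e_4)=0$. We claim that its derivative is algebraic:
\begin{equation}\label{eq:alg}
H'(u)=(u-b)g'(u)-g(u)=\frac{\Pi(u)}{\sqrt{R(u)}}.
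\end{equation}
By \eqref{eq:reg} and Schwarz reflection, $g$ continues analytically across each
component of $\RR\setminus\{b,e_1,\dots,e_4\}$. On these components
$\sqrt R\,H'$ is real, so this function is holomorphic in
$\CC\setminus\{b,e_1,\dots,e_4\}$. At each excluded point $e$, the function $g$
and its reflections have a finite limit. Cauchy's estimate then gives
$g'(u)=o(1/|u-e|)$, so the singularity is removable. Thus $\sqrt R\,H'$ is
entire. By \eqref{eq:adm}, $H'(u)=b/2-2/u+(b-3m)/u^2+O(u^{-3})$, and
\eqref{eq:alg} follows.

Integrating \eqref{eq:alg} along $S_2$ gives \eqref{eq:p}. Integrating it over
$[e_2,e_3]$ and over $[e_4,\infty)$ gives
\[
\ell_1-\ell_2=\int_{e_2}^{e_3}\frac{\Pi(u)\,du}{\sqrt{|R(u)|}},\qquad
1-\ell_2=\lim_{L\to\infty}\left(\int_{e_4}^{L}\frac{\Pi(u)\,du}{\sqrt{|R(u)|}}
-\frac{bL}2+2\log L\right).
\]
Substituting into \eqref{eq:energy} yields $I(\mu)=\Phi(a,p)$. Together with
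\eqref{eq:ld}, this proves Theorems~\ref{thm:rate} and~\ref{thm:shape}.

\subsection*{Parametrisation by theta functions}
We now prove Theorem~\ref{thm:theta}. We uniformise the plane with two cuts,
identify the unknown functions from their singularities, and fix the parameters
by the expansion at infinity and one period. The same procedure is used for the
six-vertex model on planar maps in \cite{Kostov,BEZ}.

Let $a=b=0$. By Proposition~\ref{prop:line}, admissible quadruples satisfy
$e_1<0<e_2$. By the classical uniformisation of the complement of two
intervals, quadruples with this property correspond bijectively to parameters
$0<\alpha<h$, $0<\psi<\pi/2$ and $A\in i\RR_{>0}$, through the even elliptic
function
\[
u(\zeta)=A\big(Z(\zeta-\omega)-Z(\zeta+\omega)\big)+\text{constant},
\qquad u(\pm\psi)=0.
\]
This function maps the cylinder $\{0<\im\zeta<h\}/\pi\mathbb Z$ conformally
onto the complement of $S$ in the Riemann sphere. It sends $\pi/2$, $0$, $ih$
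and $\pi/2+ih$ to $e_1,\dots,e_4$, and $\omega$ to $\infty$. The lower boundary
circle covers $S_1$, the upper one covers $S_2$, and the arc $[-\psi,\psi]$
covers $[0,e_2]$.

The function $Z$ is odd and $\pi$-periodic. It is real on the real axis, where
its poles have residue $1$, and $\im Z=-1$ on the line $\im\zeta=h$. Hence
$\re\Lambda$ equals $1$ on $(-\psi,\psi)$, and vanishes on the rest of the
boundary apart from the points $\pm\psi$. Also $\Lambda$ is real on the lines
$\re\zeta=0$ and $\re\zeta=\pi/2$, and $u\Lambda$ is continuous at $\pm\psi$. By
\eqref{eq:reg}, the difference $g-\gamma u\Lambda$ is therefore imaginary on
$S$, real on $\RR\setminus S$, bounded near $S$, and $O(u)$ at infinity. Its
quotient by $\sqrt R$ is then entire and tends to zero. So
\[
g=\gamma u\Lambda.
\]
Since $u\sim A/(\zeta-\omega)$, the admissibility condition \eqref{eq:adm}
becomes
\begin{equation}\label{eq:adm2}
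\Lambda(\omega)=-\frac1{2\gamma},\qquad\Lambda'(\omega)=0,\qquad
\gamma\Lambda''(\omega)=\frac2{A^2}.
\end{equation}
The last equation has a solution $A\in i\RR_{>0}$ exactly when
$\Lambda''(\omega)<0$, and this solution is unique.

We now identify $H$ for an admissible quadruple. Let
\[
T(\zeta)=2\log\frac{\vt(\zeta-\omega)}{\vt(\zeta+\omega)}.
\]
By the quasi-periodicity of $\vt$, we have $\re T=0$ on the lower circle and
$\re T=-4\alpha$ on the upper one. By \eqref{eq:H}, $\re(H-T)$ is harmonic on
the cylinder and constant on each circle, so $H-T$ is an affine function of
$\zeta$. As $\zeta$ increases by $\pi$ along the upper circle, $u$ turns once
anticlockwise around $S_2$. Then $H$ changes by $-4\pi ip$, while $T$ is
unchanged. Hence, up to an imaginary constant,
\begin{equation}\label{eq:Htheta}
H=\ell_1+T(\zeta)-4ip\zeta.
\end{equation}
On the other hand $dH/d\zeta=\gamma u^2\Lambda'$, by \eqref{eq:alg}. Near
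$\zeta=\psi$ we have $\Lambda'(\zeta)\sim i\psi/(\pi(\zeta-\psi)^2)$. Comparing
the two expressions for $dH/d\zeta$ at this point gives
\[
\frac{i\gamma\psi}\pi\,u'(\psi)^2=-4i\im Z(\psi+\omega)-4ip,
\qquad\text{where }u'(\psi)=-2iA\im Z'(\psi+\omega).
\]
In view of \eqref{eq:adm2}, this is the equation for $p$ in
Theorem~\ref{thm:theta}. So the triples in that theorem correspond bijectively
to admissible quadruples with $\nu(S_2)=p$, and there is exactly one of them.

Finally, we take real parts in \eqref{eq:Htheta}, first on the upper circle and
then as $\zeta\to\omega$. Using \eqref{eq:H}, we find
\[
\ell_1-\ell_2=4(\alpha-ph),\qquad
\ell_1=1+2\log\left|\frac{\vt(2i\alpha)}{A\,\vt'(0)}\right|-4\alpha p.
\]
Substituting into \eqref{eq:energy}, and eliminating $A$ by \eqref{eq:adm2},
gives the formula for $\Phi(0,p)$. This proves Theorem~\ref{thm:theta}.

\section{Consequences and further problems}
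\label{sec:final}

\subsection*{The neighbourhood of the typical index}
For Hermitian matrices, the rate function of the index is quadratic at its
minimum up to a logarithmic factor \cite{MNSV}. For $\tau<1$ it is cubic. This
agrees with the law predicted by Jancovici, Lebowitz and Manificat \cite{JLM}
for large charge fluctuations in planar Coulomb systems.

\begin{Proposition}\label{prop:cubic}
If $|a|<1+\tau$, then as $p$ increases to $p_0$,
\[
\Phi(a,p)\sim\frac{\gamma}{3\sigma(b)^2}\,(p_0-p)^3.
\]
In particular
$\Phi(0,p)\sim\frac{\pi^2}6\,\frac{1+\tau}{1-\tau}\left(\frac12-p\right)^3$.
\end{Proposition}

\begin{proof}
Let $F(\lambda)$ be the minimum of $E(\nu)+\int V_\lambda\,d\nu-3/4$, a concave
function of $\lambda\ge0$. For the measure $\nu$ associated with $p$, the
residue of $(u-b)G_\nu(u)^2$ at infinity gives
$2\int(u-b)\re G_\nu\,d\nu=1$. By \eqref{eq:reg}, this means that
\[
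\int\left(\frac{u^2}2+\gamma(u-b)_+^2\one_{S_1}(u)\right)d\nu(u)=\frac{1+bm}2.
\]
With Proposition~\ref{prop:line} and \eqref{eq:energy}, it follows that
$F(\lambda)\le\Phi(a,p)+\lambda p$ for all $\lambda\ge0$, with equality at
$\lambda=\ell_1-\ell_2$. Thus
\begin{equation}\label{eq:leg}
\Phi(a,p)=\max_{\lambda\ge0}\big(F(\lambda)-\lambda p\big).
\end{equation}

Let $k(u)=\chi(u)\min(\gamma(u-b)_+^2,\lambda)$, where $\chi$ is smooth,
compactly supported, takes values in $[0,1]$ and equals $1$ on $[-2,2]$.
Testing the semicircle gives $F(\lambda)\le\int k\sigma$. In the other
direction, let $\eta=\nu_\lambda-\sigma\,du$. The conditions \eqref{eq:frost}
for the semicircle give
\[
F(\lambda)\ge\int k\sigma+E(\eta)+\int k\,d\eta.
\]
Since $E(\eta)=\int_0^\infty|\hat\eta(t)|^2\,dt/t$, the Cauchy--Schwarz
inequality yields $|\int k\,d\eta|^2\le C\,E(\eta)\|k\|_2\|k'\|_2$. As
$\lambda\to0$ we have $\|k\|_2=O(\lambda)$ and $\|k'\|_2=O(\lambda^{3/4})$.
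Therefore
\[
F(\lambda)=\int k\sigma+O(\lambda^{7/4})
=\lambda p_0-\frac{2\sigma(b)}{3\sqrt\gamma}\,\lambda^{3/2}+O(\lambda^{7/4}).
\]
By concavity, the maximiser in \eqref{eq:leg} tends to $0$ as $p\to p_0$, and
the result follows from this expansion.
\end{proof}

\subsection*{Prescribing the index exactly}
For $\beta=2$ the eigenvalues form a determinantal process with a Hermitian
kernel. So $K_N(a)$ is distributed as a sum of independent Bernoulli variables
\cite[Theorem~7]{HKPV}, and its law is unimodal. A mode has probability at
least $1/(N+1)$, so by the large deviation principle it equals $p_0N+o(N)$.
For $0<p<p_0$ and large $N$, the largest term of $\PP(K_N(a)\le pN)$ is
therefore the last one. Theorem~\ref{thm:rate} then gives
\[
\lim_{N\to\infty}\frac1{N^2}\log\PP\big(K_N(a)=\lfloor pN\rfloor\big)
=-\Phi(a,p).
\]

\subsection*{Open questions}
Our results concern the order $N^2$ only. Since the support of $\mu$ is
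disconnected, one may expect oscillating theta factors in the lower order terms
of the exponential moments of $K_N(a)$. What are these terms?

As $\tau\to1$, the potential $V_\lambda$ tends to
$u^2/2+\lambda\one_{u>b}$, which is the potential of the Hermitian index
problem \cite{MNSV}. The constant in Proposition~\ref{prop:cubic} diverges in
this limit. It would be interesting to extract from Theorem~\ref{thm:theta} the
crossover between the cubic and the Hermitian behaviour, when $\tau\to1$ and
$p\to1/2$ together.

\end{document}
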